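\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tsp}{\mathrm{TSP}}
\newcommand{\cost}{\mathrm{cost}}
\allowdisplaybreaks

\title{On Random Sampling for the A Priori TSP: A Tight Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the a priori traveling salesman problem, each customer in a metric space is active independently with some probability. We must fix one tour in advance, and we pay its expected length after the inactive customers are skipped. The standard algorithm samples a set of customers, finds a tour of the sample with Christofides' algorithm, and attaches every other customer to a nearest sampled one. Blauth, Neuwohner, Puhlmann and Vygen \cite{bnpv} showed that the best ratio obtainable by such a master route lies between $3.049$ and $3.1$. Their upper bound is computer-aided, and they conjectured that their lower bound example is the worst case.

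We prove this conjecture. The ratio is exactly $\rho=3.0495\ldots$, the saddle value of an explicit function of two variables. The proof goes through a sharp inequality for subadditive functions and can be checked with a calculator. We obtain a randomized $3.05$-approximation for the a priori TSP. For instances with a depot, the ratio $\rho$ is achieved from a single sample of the active set, with no knowledge of the probabilities.
\end{abstract}

\section{Introduction}\label{sec:intro}

A priori optimization goes back to the work of Jaillet \cite{jaillet} and of Bertsimas, Jaillet and Odoni \cite{bjo}. It models a vehicle that serves a different random set of customers each day but always visits them in the same order. In the \emph{a priori TSP} we are given a finite metric space $(V,c)$ and probabilities $p:V\to(0,1]$. The active set $A$ contains each customer $v$ independently with probability $p(v)$. For a tour $T$ of $V$, let $T[A]$ be the tour obtained by skipping the customers outside $A$. The optimum is
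\[
\opt=\min_T\ \E\big[c(T[A])\big].
\]
A \emph{depot} is a designated customer $r$ with $p(r)=1$. The first constant-factor approximations are due to Garg, Gupta, Leonardi and Sankowski \cite{ggls} and to Shmoys and Talwar \cite{st}. Both use random sampling.

\medskip\noindent{\bf Sampling and master routes:}
A \emph{master route} consists of a set $S\ni r$ and a tour $T_S$ of $S$. The vehicle follows $T_S$ and serves each active customer by a round trip from a nearest point of $S$. The expected length is $c(T_S)+2\sum_v p(v)c(v,S)$, and shortcutting gives an a priori tour that costs no more.

The sampling algorithm with \emph{rule} $f:(0,1]\to[0,1]$ puts each $v\ne r$ in $S$ independently with probability $f(p(v))$. It computes $T_S$ by the $3/2$-approximation of Christofides and Serdyukov \cite{chr,ser}. Writing $\tsp(S)$ for the length of a shortest tour of $S$, its guarantee is
\begin{equation}\label{eq:cost}
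\cost(f)=\E\Big[\tfrac32\,\tsp(S)+2\sum_{v\in V}p(v)\,c(v,S)\Big].
\end{equation}
For $f(p)=p$, the analysis of \cite{st} gives $\cost(f)\le3.5\cdot\opt$. Blauth, Neuwohner, Puhlmann and Vygen \cite{bnpv} found that it is better to sample fewer customers. They proved $\cost(f)\le3.1\cdot\opt$ for $f(p)=1-(1-p)^{0.663}$ and gave instances showing that no rule beats $3.049$. They conjectured that these instances are the worst case.

\medskip\noindent{\bf Motivation and technical challenges:}
Our aim is to find the exact ratio. The upper bound of \cite{bnpv} comes from a dual solution to a large linear program whose variables describe the metric. The program is discretized, which causes a loss. An exact bound appears to require an exact dual solution to an infinite program. Such a solution has no slack: it must cut each long edge of the master route into shorter edges whose lengths add up precisely, and it must use up the available edges of every length.

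A second question concerns information. The rule $f(p)=p$ needs only one observed day of demand, while the rule of \cite{bnpv} needs the probabilities. We would like the best ratio from one observed day.

\subsection{Our contributions}

For $s,g>0$ define
\begin{equation}\label{eq:R}
R(s,g)=\frac{\frac32\,(sg+e^{-sg})+2g+e^{-2sg}/s}{g+e^{-g}}.
\end{equation}
This is the ratio obtained by sampling at rate $s$ on the example of \cite{bnpv}, a long cycle on which all distances below $g$ are rounded up to $g$. We will see that $R$ has a saddle point $(\sigma,\gamma)\approx(0.663,\,1.291)$, with value
\[
\rho=R(\sigma,\gamma)=\min_{s>0}\ \sup_{g>0}\ R(s,g)=3.0495\ldots
\]

\begin{theorem}\label{thm:main}
Suppose that $1-e^{-\sigma p}\le f(p)\le1-(1-p)^\sigma$ for all $p\in(0,1]$. Then $\cost(f)\le\rho\cdot\opt$ on every instance with a depot.
\end{theorem}

The matching lower bound is essentially that of \cite{bnpv}. We include a proof so that both bounds are stated with the same constant.

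\begin{theorem}[cf.\ \cite{bnpv}]\label{thm:lower}
For every rule $f$ and every $\delta>0$, there is an instance with a depot on which $\opt>0$ and $\cost(f)\ge(\rho-\delta)\cdot\opt$.
\end{theorem}

Theorem~\ref{thm:main} covers rules of the form used in \cite{bnpv}. It also covers $f(p)=\sigma p$, which can be implemented by thinning one sample of the active set.

\begin{corollary}\label{cor:alg}
The a priori TSP has a randomized polynomial-time $3.05$-approximation. For instances with a depot, the ratio $\rho$ is achieved by an algorithm that is given only the metric, the depot and one independent sample of the active set.
\end{corollary}

To our knowledge, the best previously published polynomial-time ratio is $3.1$. Table~\ref{tab:results} compares the bounds. Tightness here refers to the master route cost \eqref{eq:cost}, in which the tour of the sample is charged its worst-case factor $3/2$. We claim no lower bound for other algorithms.

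\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & Bound on $\cost(f)/\opt$ & Information used\\
\midrule
Analysis of \cite{st} & $3.5$ & one sample\\
Upper bound of \cite{bnpv} & $3.1$ & all probabilities\\
Theorem~\ref{thm:main} & $\rho=3.0495\ldots$ (tight) & one sample\\
\bottomrule
\end{tabular}
\caption{Guarantees of the sampling algorithm on instances with a depot.}
\label{tab:results}
\end{table}

Theorem~\ref{thm:main} follows from an inequality about functions of one variable, which is our main technical result. A function $C$ is \emph{subadditive} if $C(x+y)\le C(x)+C(y)$ for all $x,y\ge0$.

\begin{theorem}\label{thm:ineq}
Let $C:[0,\infty)\to[0,\infty)$ be continuous and subadditive. Let $K,K'$ be independent exponential random variables of rate $\sigma$. Then
\[
\frac32\int_0^\infty\sigma^2e^{-\sigma k}C(k)\,dk+2\,\E\big[\min\{C(K),C(K')\}\big]
\ \le\ \rho\int_0^\infty e^{-k}C(k)\,dk .
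\]
Equality holds for $C(k)=\max\{\gamma,k\}$.
\end{theorem}

\subsection{Brief overview of technical ideas}

\emph{Reduction to one variable:} We start as in \cite{bnpv}. Customers are split into copies of very small probability and arranged in the order of an optimal tour. All costs are then expressed through the total length $C(k)$ of the edges that hop over probability mass $k$. We pass to the continuous limit, where the active set and the sample are Poisson processes on a line. This removes the error terms and handles a whole range of rules at once.

\smallskip\noindent\emph{Short hops:} For hops shorter than $\gamma$, the algorithm uses too many very short hops and too few longer ones. The imbalance is paid for by a customer's freedom to choose the cheaper of its two sampled neighbors.

\smallskip\noindent\emph{Long hops:} Here we avoid constructing an exact dual solution. We choose a hop length $x$ in a suitable interval that minimizes $C(x)/x$, and we subtract the corresponding linear function from $C$. The quantity to be bounded does not change, but hops of length $x$ become free. Every long hop can then be reduced modulo $x$. This reduction is familiar from the periodicity of knapsack functions \cite{gg}. It turns a tight inequality into a comparison of two densities that has room to spare, and four cases for $x$ suffice.

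\subsection{Other related work}

For arbitrary correlated distributions, Schalekamp and Shmoys \cite{ss} gave a randomized $O(\log|V|)$-approximation. Deterministic constant-factor algorithms for independent activations appear in \cite{st,vz,bnpv}. The paper \cite{bnpv} also studies the gap between the best master route and $\opt$, which we do not consider. The factor $3/2$ for the metric TSP has been improved by a very small constant \cite{kko}, and our upper bound holds with any subroutine whose factor is at most $3/2$.

Sampling algorithms of this kind were developed for network design by Gupta, Kumar and Roughgarden \cite{gkr}. Bounding connection costs by moving along an optimal solution to a sampled point is related to core detouring \cite{egrs}. Splitting elements into low-probability copies is also used by Chekuri and Livanos \cite{cl} for submodular prophet inequalities.

\paragraph{Organization:}
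Section~\ref{sec:prelim} gives the algorithm and defines the constants. Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:ineq}, and Section~\ref{sec:ineq} proves Theorem~\ref{thm:ineq}. Open questions are in Section~\ref{sec:concl}. Appendix~\ref{app:num} contains the numerical estimates, and Appendix~\ref{app:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

A tour is a cyclic order, and its length is the sum of the distances between consecutive customers. By the triangle inequality, $c(T[B])\le c(T[A])$ whenever $B\subseteq A$. We write $c(v,S)=\min_{w\in S}c(v,w)$, $z_+=\max\{z,0\}$ and $\ln^+z=\ln\max\{z,1\}$. A continuous non-negative subadditive function on $[0,\infty)$ grows at most linearly, so all integrals below converge absolutely.

\begin{algorithm}[h]
Put $r$ in $S$, and put each $v\ne r$ in $S$ independently with probability $f(p(v))$\;
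Compute a tour $T_S$ of $S$ with $c(T_S)\le\frac32\tsp(S)$\;
Assign each $v\notin S$ to a nearest customer in $S$\;
Insert after each $w\in S$ the customers assigned to $w$, and return the resulting tour $T$\;
\caption{Sampling with rule $f$}\label{alg:sample}
\end{algorithm}

\begin{observation}\label{obs:short}
The output of Algorithm~\ref{alg:sample} satisfies $\E[c(T[A])]\le\cost(f)$.
\end{observation}

Indeed, $T[A]$ is a shortcut of the walk that follows $T_S$ and makes a round trip to each active customer outside $S$.

The following lemma fixes our constants. It is proved in Appendix~\ref{app:const}.

\begin{lemma}\label{lem:const}
The function $R$ has a stationary point $(\sigma,\gamma)$ such that, with $\rho=R(\sigma,\gamma)$,
\begin{equation}\label{eq:box}
\sigma\in[0.6628,\,0.6631],\qquad\gamma\in[1.2907,\,1.2914],\qquad\rho\in[3.0495,\,3.0496].
\end{equation}
\end{lemma}

Since $R(s,\gamma)$ is convex in $s$, we have
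\begin{equation}\label{eq:convex}
R(s,\gamma)\ge\rho\qquad\text{for all }s>0.
\end{equation}
Applying Theorem~\ref{thm:ineq} to $C(k)=\max\{g,k\}$ gives $R(\sigma,g)\le\rho$ for all $g$. So $(\sigma,\gamma)$ is a saddle point, as stated in the introduction. The proof of Theorem~\ref{thm:ineq} uses only stationarity and \eqref{eq:box}.

\section{From Tours to Subadditive Functions}\label{sec:reduction}

Fix an instance with a depot and a rule $f$ as in Theorem~\ref{thm:main}. We may assume that $f(p(v))<1$ for all $v\ne r$. Otherwise we replace the value $1$ by $1-\delta$ and let $\delta\to0$, since \eqref{eq:cost} is continuous in the sampling probabilities.

Let $T^*=(r,v_1,\dots,v_n)$ be an optimal a priori tour. Define $\ell_i>0$ by $1-e^{-\sigma\ell_i}=f(p(v_i))$. The two assumptions on $f$ say that
\begin{equation}\label{eq:ell}
1-e^{-\ell_i}\le p(v_i)\le\ell_i .
\end{equation}
Place adjacent half-open intervals $I_1,\dots,I_n$ of lengths $\ell_1,\dots,\ell_n$ on the real line, in this order. Let $\phi(t)=v_i$ for $t\in I_i$, and let $\phi(t)=r$ for all other $t$.

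\begin{definition}[Hop cost]
For $k\ge0$, let $C(k)=\int_\R c\big(\phi(t),\phi(t+k)\big)\,dt$.
\end{definition}

The triangle inequality shows that $C$ is subadditive and that $|C(k)-C(k')|\le C(|k-k'|)$. The map $\phi$ has at most $n+1$ breakpoints, so $C(k)\le(n+1)\,k\max c$. Hence $C$ is finite and continuous.

\begin{lemma}\label{lem:poisson}
Let $\Pi$ be a Poisson process of rate $\lambda>0$ on $\R$. Then
\[
\E\big[c(T^*[\phi(\Pi)])\big]=\int_0^\infty\lambda^2e^{-\lambda k}C(k)\,dk .
\]
\end{lemma}

\begin{proof}
Almost surely $\Pi$ has points on both sides of $I_1\cup\dots\cup I_n$. The length of $T^*[\phi(\Pi)]$ is therefore the sum of $c(\phi(t),\phi(t'))$ over all pairs of consecutive points $t<t'$ of $\Pi$. Consecutive pairs $(t,t+k)$ have intensity $\lambda^2e^{-\lambda k}\,dt\,dk$. Integrating over $t$ gives the formula.
\end{proof}

\begin{lemma}\label{lem:three}
Let $K,K'$ be independent exponential random variables of rate $\sigma$. Then
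\begin{align}
\opt&\ge\int_0^\infty e^{-k}C(k)\,dk,\label{eq:opt}\\
\E[\tsp(S)]&\le\int_0^\infty\sigma^2e^{-\sigma k}C(k)\,dk,\label{eq:tour}\\
\sum_{v\in V}p(v)\,\E[c(v,S)]&\le\E\big[\min\{C(K),C(K')\}\big].\label{eq:conn}
\end{align}
\end{lemma}

\begin{proof}
If $\Pi$ has rate $\lambda$, then $\phi(\Pi)$ contains $r$, and it contains each $v_i$ independently with probability $1-e^{-\lambda\ell_i}$. For $\lambda=1$, \eqref{eq:ell} gives a coupling in which $\phi(\Pi)\subseteq A$. Lemma~\ref{lem:poisson} then yields \eqref{eq:opt}. For $\lambda=\sigma$, the set $\phi(\Pi)$ has the distribution of $S$, which yields \eqref{eq:tour}.

For \eqref{eq:conn}, take $S=\phi(\Pi)$ with $\lambda=\sigma$ and fix $t\in I_i$. The distances from $t$ to the next and the previous point of $\Pi$ are distributed as $(K,K')$. Both points map into $S$, so
\[
\E[c(v_i,S)]\le\E\Big[\min\big\{c(\phi(t),\phi(t+K)),\ c(\phi(t-K'),\phi(t))\big\}\Big].
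\]
Integrate over $t\in I_i$, sum over $i$, and use $p(v_i)\le\ell_i$. The left side of \eqref{eq:conn} is then at most
\[
\E\int_\R\min\big\{c(\phi(t),\phi(t+K)),\ c(\phi(t-K'),\phi(t))\big\}\,dt .
\]
For fixed $K$ and $K'$, the integral is at most $C(K)$ and at most $C(K')$.
\end{proof}

Theorem~\ref{thm:main} is immediate from Lemma~\ref{lem:three} and Theorem~\ref{thm:ineq}.

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Since $0<\sigma<1$, we have $1-e^{-\sigma p}\le\sigma p\le1-(1-p)^\sigma$. Given a sample of the active set, keep the depot and keep each other member independently with probability $\sigma$. This implements the rule $f(p)=\sigma p$, so Theorem~\ref{thm:main} and Observation~\ref{obs:short} prove the second statement.

Both inequalities above hold with slack $\Omega(p^2)$. When the probabilities are given, it therefore suffices to compute $\sigma p$ to polynomially many bits. It is shown in \cite{bnpv} that, for constants $\beta\ge3$ and $\delta>0$, a randomized polynomial-time $\beta$-approximation for instances with a depot gives a randomized polynomial-time $(\beta+\delta)$-approximation for all instances. The first statement follows because $3\le\rho<3.05$.
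\end{proof}

\section{Proving the Inequality}\label{sec:ineq}

Let $C$ be any function as in Theorem~\ref{thm:ineq}. Define
\[
h(k)=\tfrac32\sigma^2e^{-\sigma k}+4\sigma e^{-2\sigma k}-\rho e^{-k}
\]
and
\[
\Delta=4\sigma^2\iint_{0<x<y}e^{-\sigma(x+y)}\big(C(x)-C(y)\big)_+\,dx\,dy .
\]
The variable $\min\{K,K'\}$ is exponential with rate $2\sigma$. Also, $\min\{C(x),C(y)\}=C(x)-(C(x)-C(y))_+$. Hence
\[
2\,\E\big[\min\{C(K),C(K')\}\big]=\int_0^\infty4\sigma e^{-2\sigma k}C(k)\,dk-\Delta ,
\]
and the inequality of Theorem~\ref{thm:ineq} is equivalent to
\begin{equation}\label{eq:goal}
\int_0^\infty h(k)C(k)\,dk\le\Delta .
\end{equation}

Our choice of constants gives two exact identities.

\begin{lemma}\label{lem:moments}
We have $\int_0^\gamma h(k)\,dk=0$ and $\int_\gamma^\infty k\,h(k)\,dk=0$.
\end{lemma}

\begin{proof}
Direct integration shows that, for every $g>0$,
\[
\int_0^\infty\max\{g,k\}\,h(k)\,dk=(g+e^{-g})\big(R(\sigma,g)-\rho\big).
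\]
By Lemma~\ref{lem:const}, the right side and its derivative vanish at $g=\gamma$. The derivative of the left side is $\int_0^g h$, which gives the first identity. At $g=\gamma$ the left side equals $\gamma\int_0^\gamma h+\int_\gamma^\infty kh$, which gives the second.
\end{proof}

We also need the signs of $h$. The next lemma is proved in Appendix~\ref{app:shape}.

\begin{lemma}\label{lem:shape}
The function $h$ has exactly two positive zeros $a$ and $\kappa$, where $a<\gamma$ and $3.6<\kappa<3.65$. It is negative between them and positive outside $[a,\kappa]$. Moreover, $\int_0^a h\ge0.049$, and
\[
-0.19\le e^{\sigma k}h(k)\le0.263\qquad\text{for }0\le k\le\gamma .
\]
\end{lemma}

We treat the ranges $[0,\gamma]$ and $[\gamma,\infty)$ separately.

\subsection{Short hops}

\begin{lemma}\label{lem:short}
$\int_0^\gamma h(k)C(k)\,dk\le\Delta$.
\end{lemma}

\begin{proof}
Let $m=\int_0^a h$. By Lemma~\ref{lem:moments}, we also have $m=\int_a^\gamma|h|$. Therefore
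\[
\int_0^\gamma h(k)C(k)\,dk=\int_0^a\!\!\int_a^\gamma\frac{h(x)\,|h(y)|}{m}\,\big(C(x)-C(y)\big)\,dy\,dx .
\]
On this rectangle, Lemma~\ref{lem:shape} gives
\[
0\le\frac{h(x)\,|h(y)|}{m}\le\frac{0.263\cdot0.19}{0.049}\,e^{-\sigma(x+y)}\le4\sigma^2e^{-\sigma(x+y)} .
\]
Replace $C(x)-C(y)$ by its positive part, apply this bound, and enlarge the domain to all $0<x<y$.
\end{proof}

\subsection{Long hops}

The following estimate involves only the explicit function $h$. It is proved in Appendix~\ref{app:fold}.

\begin{lemma}\label{lem:fold}
For every $x\in[\gamma,\kappa]$ there are $H,\eta>0$ with $2\gamma+\eta<\kappa$ such that:
\begin{enumerate}
\item[(i)] $\sum_{j\ge0}h(k+jx)\le H$ for every $k\ge\kappa$;
\item[(ii)] $W(y)\le-h(y)$ for every $y\in[\gamma,\kappa]$, where
\[
W(y)=H\cdot\mathbf 1[y\le2\gamma+\eta]+2H\ln^+\frac{x-\gamma}{\max\{\eta,\,y-\gamma\}} .
\]
\end{enumerate}
\end{lemma}

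\begin{lemma}\label{lem:long}
$\int_\gamma^\infty h(k)C(k)\,dk\le0$.
\end{lemma}

\begin{proof}
Let $x$ minimize $C(y)/y$ over $y\in[\gamma,\kappa]$, and put
\[
D(k)=C(k)-\frac{C(x)}{x}\,k .
\]
Then $D$ is subadditive, $D\ge0$ on $[\gamma,\kappa]$, and $D(x)=0$. By Lemma~\ref{lem:moments}, $\int_\gamma^\infty hC=\int_\gamma^\infty hD$. It therefore suffices to show that
\begin{equation}\label{eq:D}
\int_\kappa^\infty h(k)D(k)\,dk\le\int_\gamma^\kappa\big(-h(y)\big)D(y)\,dy .
\end{equation}
Let $H$ and $\eta$ be given by Lemma~\ref{lem:fold} for this $x$.

We first reduce modulo $x$. Every $k\ge\kappa$ can be written uniquely as $t+jx$, with $t\in[\gamma,\gamma+x)$ and an integer $j\ge0$. Subadditivity gives $D(k)\le D(t)+jD(x)=D(t)$. Since $h\ge0$ on $[\kappa,\infty)$,
\begin{equation}\label{eq:folded}
\int_\kappa^\infty h(k)D(k)\,dk\le\int_\gamma^{\gamma+x}P(t)D(t)\,dt,
\qquad P(t)=\sum_{j\ge0:\ t+jx\ge\kappa}h(t+jx).
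\end{equation}
Lemma~\ref{lem:fold}(i) shows that $0\le P(t)\le H$.

Next we cut large remainders in two. For $t>2\gamma$, averaging $D(t)\le D(y)+D(t-y)$ over $y\in[\gamma,t-\gamma]$ gives an upper bound on $D(t)$. Thus $D\le\bar D$ on $[\gamma,\gamma+x)$, where
\[
\bar D(t)=
\begin{cases}
D(t), & t\le2\gamma+\eta,\\[3pt]
\dfrac{2}{t-2\gamma}\displaystyle\int_\gamma^{t-\gamma}D(y)\,dy, & t>2\gamma+\eta .
\end{cases}
\]
We have $2\gamma+\eta<\kappa$ and $t-\gamma<x\le\kappa$. So $\bar D$ uses only values of $D$ on $[\gamma,\kappa]$, and hence $\bar D\ge0$. The right side of \eqref{eq:folded} is therefore at most $H\int_\gamma^{\gamma+x}\bar D(t)\,dt$.

Finally, exchange the order of integration. The second case of $\bar D$ contributes to $D(y)$ the weight
\[
\int\frac{2}{t-2\gamma}\,\mathbf 1\big[\max\{2\gamma+\eta,\,y+\gamma\}<t<\gamma+x\big]\,dt
=2\ln^+\frac{x-\gamma}{\max\{\eta,\,y-\gamma\}} .
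\]
The first case contributes weight at most $\mathbf 1[y\le2\gamma+\eta]$. Using $D\ge0$ on $[\gamma,\kappa]$ and Lemma~\ref{lem:fold}(ii), we obtain
\[
\int_\kappa^\infty h(k)D(k)\,dk\le\int_\gamma^\kappa W(y)D(y)\,dy\le\int_\gamma^\kappa\big(-h(y)\big)D(y)\,dy .
\]
This is \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Adding Lemmas~\ref{lem:short} and~\ref{lem:long} gives \eqref{eq:goal}. For $C(k)=\max\{\gamma,k\}$, we have $\Delta=0$ because $C$ is non-decreasing, and $\int_0^\infty hC=0$ by Lemma~\ref{lem:moments}. So equality holds for this function.
\end{proof}

\section{Conclusion}\label{sec:concl}

We determined the exact ratio of sampled master routes when the sample is toured by a $3/2$-approximation. The example of \cite{bnpv} is the worst case, and one sample of the active set is enough to achieve the optimal ratio.

Two questions remain. The first concerns other TSP factors. The reduction of Section~\ref{sec:reduction} does not depend on the factor, but the estimates of Lemma~\ref{lem:fold} do. In particular, we have not shown that the lower bound $2.655$ of \cite{bnpv} for exact tours is tight. The second question is whether the shortcuts in Observation~\ref{obs:short} improve the worst-case ratio. Theorem~\ref{thm:lower} does not rule this out.

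\appendix

\section{Numerical Estimates}\label{app:num}

\subsection{Proof of Lemma~\ref{lem:const}}\label{app:const}

The derivative in $s$ of the numerator of \eqref{eq:R} is
\[
\tfrac32\,g\,(1-e^{-sg})-\frac{(2sg+1)e^{-2sg}}{s^2}.
\]
Writing $u=sg$, we see that $\partial_sR$ vanishes along the curve
\[
s(u)=\frac{2(2u+1)e^{-2u}}{3u(1-e^{-u})},\qquad g(u)=\frac{u}{s(u)} .
\]
Here $s(u)$ is decreasing and $g(u)$ is increasing. The other partial derivative is
\[
\partial_gR=\frac{1-e^{-g}}{g+e^{-g}}\,(Q-R),
\qquad Q=\frac{\frac32s(1-e^{-sg})+2(1-e^{-2sg})}{1-e^{-g}} .
\]
Two points of the curve have the following values, rounded to six decimals.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$u$ & $s(u)$ & $g(u)$ & $R$ & $Q$\\
\midrule
$0.8559$ & $0.663094$ & $1.290767$ & $3.049510$ & $3.049819$\\
$0.8560$ & $0.662884$ & $1.291327$ & $3.049510$ & $3.049079$\\
\bottomrule
\end{tabular}
\end{center}
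Since $Q-R$ changes sign, the arc between these points contains a stationary point $(\sigma,\gamma)$. It satisfies the first two bounds of \eqref{eq:box}.

On this arc, $Q$ and $R$ lie in $[3.04,3.06]$, so $|\partial_gR|\le0.01$. Also $\partial_sR=0$, and $g$ varies by less than $0.0006$. Thus $R$ varies by at most $6\cdot10^{-6}$, which gives the bound on $\rho$. \qed

\subsection{The shape of $h$ and the proof of Lemma~\ref{lem:shape}}\label{app:shape}

Each of the following bounds is obtained by estimating three exponential terms separately over the box \eqref{eq:box}:
\begin{align*}
&0<h(0)\le0.263, && h(1.41)\le-0.076, && h(1.53)\le-0.072,\\
&h(1.8)\le-0.05, && h(2.75)\le-0.0191, && h(3.6)<0<h(3.65),\\
&h'(1.29)>0, && 0.0324\le h'(2.75)\le0.0329, && h'(3.65)\ge0.012,\\
&0<h'(4.89)\le0.0006, && h'(5.1)<0, &&\\
&h''(1.8)>0, && h''(2)<0, && h''(5.1)<0 .
\end{align*}
For each $j\ge0$, the function
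\[
(-1)^je^kh^{(j)}(k)=\tfrac32\sigma^{2+j}e^{(1-\sigma)k}+4\sigma(2\sigma)^je^{(1-2\sigma)k}-\rho
\]
is strictly convex. So it has at most two zeros, and the set on which it is negative is an interval. This has three consequences.
\begin{itemize}
\item $h$ increases on $[1.29,4.89]$ and decreases on $[5.1,\infty)$.
\item For some $y_0\in(1.8,2)$, the function $-h$ is concave on $[0,y_0]$ and convex on $[y_0,5.1]$.
\item $h(\gamma)\le h(1.41)<0$, so $h$ has the zeros and signs stated in Lemma~\ref{lem:shape}.
\end{itemize}

The derivative of $e^{\sigma k}h(k)$ is negative exactly when $e^{(2\sigma-1)k}<4\sigma^2/(\rho(1-\sigma))$. For $k\le\gamma$, the left side is below $1.53$ and the right side is above $1.70$. Hence, on $[0,\gamma]$,
\[
-0.19\le e^{\sigma\gamma}h(\gamma)\le e^{\sigma k}h(k)\le h(0)\le0.263,
\]
where the first bound is again a direct evaluation. Finally, $\int_0^t h$ is maximized over $t\in[0,\gamma]$ at $t=a$. Therefore
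\[
\int_0^a h\ \ge\ \int_0^{1/2}h=\tfrac32\sigma(1-e^{-\sigma/2})+2(1-e^{-\sigma})-\rho(1-e^{-1/2})\ \ge\ 0.049 .
\]
This proves Lemma~\ref{lem:shape}. \qed

\medskip
We record two linear lower bounds for use below:
\begin{align}
-h(y)&\ge L(y):=0.019+0.032\,(2.75-y) &&\text{for }1.8\le y\le2.82,\label{eq:L}\\
-h(y)&\ge0.012\,(\kappa-y) &&\text{for }2\le y\le\kappa.\label{eq:L2}
\end{align}
On $[y_0,2.82]$, the convex function $-h$ lies above its tangent at $2.75$, and this tangent lies above $L$. On $[1.8,y_0]$, the function $-h$ is concave and \eqref{eq:L} holds at both ends, since $L(1.8)=0.0494$. This proves \eqref{eq:L}. For \eqref{eq:L2}, use the tangent at $\kappa$ and the bound $h'(\kappa)\ge h'(3.65)\ge0.012$.

\subsection{Proof of Lemma~\ref{lem:fold}}\label{app:fold}

Choose a row of Table~\ref{tab:param} with $x\in[x_0,x_1]$, and take its values of $H$ and $\eta$. In every row, $\gamma+\eta<1.8$ and $2<2\gamma+\eta<2.82$.

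\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\toprule
Row & $[x_0,x_1]$ & $H$ & $\eta$ & Maximizer of $G$ & Bound on $\max G$\\
\midrule
1 & $[1.29,\,1.7]$ & $0.0204$ & $0.115$ & $\approx4.2$ & $0.02022$\\
2 & $[1.7,\,2.5]$ & $0.0158$ & $0.23$ & $\approx4.3$ & $0.01575$\\
3 & $[2.5,\,3.2]$ & $0.0115$ & $0.18$ & $\approx4.5$ & $0.01146$\\
4 & $[3.2,\,3.65]$ & $0.0097$ & $0.115$ & $\approx4.7$ & $0.00965$\\
\bottomrule
\end{tabular}
\caption{The parameters for Lemma~\ref{lem:fold}.}\label{tab:param}
\end{table}

\paragraph{Part (i):}
By \eqref{eq:box}, the sum $\sum_{j\ge0}h(k+jx_0)$ is at most
\[
G(k)=\frac{0.6596\,e^{-0.6628k}}{1-e^{-0.6628x_0}}
+\frac{2.6524\,e^{-1.3256k}}{1-e^{-1.3256x_0}}
-\frac{3.0495\,e^{-k}}{1-e^{-x_0}} .
\]
In each row, $-e^kG'(k)$ is convex, is negative at $k=3.6$, and tends to infinity. So $G$ has one critical point on $[3.6,\infty)$, and this point is its maximum there. Table~\ref{tab:param} gives its approximate location and an upper bound on its value.

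We now pass from $x_0$ to $x\ge x_0$. Let $k\ge\kappa>3.6$. The term with $j=0$ does not depend on $x$. If $k+jx_0\ge5.1$, then $h(k+jx)\le h(k+jx_0)$. This covers every $j\ge1$, except possibly $j=1$ in row 1. In that case $k+x_0\ge4.89$. Since $h'\le0.0006$ on $[4.89,5.1]$ and $h'<0$ afterwards,
\[
h(k+x)\le h(k+x_0)+0.21\cdot0.0006\le h(k+x_0)+0.00013 .
\]
As $0.02022+0.00013<0.0204$, part (i) holds in all four rows.

\paragraph{Part (ii):}
Put $y_1=\gamma+\eta$ and $y_2=2\gamma+\eta$. We check four inequalities:
\begin{align*}
&\text{(a)}\quad W(y_1)\le-h(y_1), &&\text{(b)}\quad W(1.8)\le L(1.8),\\
&\text{(c)}\quad W(y_2)\le L(y_2), &&\text{(d)}\quad W(y_2)-H\le0.012\,(\kappa-y_2).
\end{align*}
Each entry of Table~\ref{tab:check} gives an upper bound on the left side and a lower bound on the right side. The entries use only $x\le x_1$, $\kappa>3.6$ and \eqref{eq:box}. For (a) we also use $-h(y_1)\ge-h(1.41)$ in rows 1 and 4, and $-h(y_1)\ge-h(1.53)$ in rows 2 and 3.

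\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\toprule
Row & (a) & (b) & (c) & (d)\\
\midrule
1 & $0.0723\le0.076$ & $0.0204\le0.0494$ & $0.0204\le0.0206$ & $0\le0.0108$\\
2 & $0.0683\le0.072$ & $0.0432\le0.0494$ & $0.0158\le0.0169$ & $0\le0.0094$\\
3 & $0.0659\le0.072$ & $0.0420\le0.0494$ & $0.0176\le0.0185$ & $0.0061\le0.0100$\\
4 & $0.0684\le0.076$ & $0.0395\le0.0494$ & $0.0198\le0.0206$ & $0.0101\le0.0108$\\
\bottomrule
\end{tabular}
\caption{Verification of (a)--(d).}\label{tab:check}
\end{table}

These four inequalities imply $W\le-h$ on all of $[\gamma,\kappa]$, as follows.
\begin{itemize}
\item On $[\gamma,y_1]$, $W$ is constant and $-h$ is decreasing, so (a) suffices.
\item On $[y_1,1.8]$, $W$ is convex and $-h$ is concave. The inequality holds at both ends by (a), (b) and \eqref{eq:L}.
\item On $[1.8,y_2]$, $W$ is convex, so (b) and (c) give $W\le L$. Now apply \eqref{eq:L}.
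\item On $(y_2,\kappa]$, $W$ is convex. Its limit at $y_2$ is $W(y_2)-H$, and $W(\kappa)=0$ because $x\le\kappa$. By (d), $W(y)\le0.012\,(\kappa-y)$. Now apply \eqref{eq:L2}.
\end{itemize}
This completes the proof. \qed

\section{The Matching Lower Bound}\label{app:lower}

We prove Theorem~\ref{thm:lower} using the cycle example of \cite{bnpv}.

Fix $p\in(0,1)$ and let $q=f(p)$. Place $n$ customers at spacing $p$ on a circle of length $np$. For distinct customers $u,v$, let $c(u,v)$ be the maximum of $\gamma$ and their distance along the circle. This is a metric. One customer is the depot, and all others are active with probability $p$. We first let $n\to\infty$ with $p$ fixed.

Let $X_z$ denote a geometric random variable on $\{1,2,\dots\}$ with success probability $z$, and let $X'_z$ be an independent copy. The tour that follows the circle shows that
\[
\frac{\opt}{np}\le\E\big[\max\{\gamma,pX_p\}\big]+o(1).
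\]
If $q=0$, then $S=\{r\}$ and $\cost(f)=\Omega(n^2)$, so the ratio is unbounded. We may therefore assume $q>0$.

Suppose that $|S|=m\ge3$, and let $g_1,\dots,g_m$ be the lengths of the gaps between consecutive points of $S$ on the circle. Draw each edge of a tour of $S$ along a shortest arc. An edge that covers the set $J$ of gaps has length
\[
\max\Big\{\gamma,\sum_{j\in J}g_j\Big\}\ge\gamma+\sum_{j\in J}(g_j-\gamma)_+ .
\]
The tour has $m$ edges. It is connected, so its arcs cover all gaps except at most one. Hence
\[
\tsp(S)\ge\sum_{j=1}^m\max\{\gamma,g_j\}-\max_jg_j .
\]
The expected largest gap is $O(\log n)$, and $\Pr[|S|<3]$ is exponentially small in $n$. A customer outside $S$ has $c(v,S)$ equal to the maximum of $\gamma$ and its distance to $S$ along the circle. It follows that
\[
\liminf_{n\to\infty}\frac{\cost(f)}{\opt}\ge
\frac{\frac32\cdot\frac qp\,\E\big[\max\{\gamma,pX_q\}\big]
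+2(1-q)\,\E\big[\max\{\gamma,\,p\min\{X_q,X'_q\}\}\big]}
{\E\big[\max\{\gamma,pX_p\}\big]} .
\]

Now let $p\to0$ along a sequence on which $f(p)/p$ has a limit $s\in[0,\infty]$. The denominator tends to $\gamma+e^{-\gamma}$. There are three cases.
\begin{itemize}
\item If $s=\infty$, the first term of the numerator is at least $\frac32\gamma q/p$, which tends to infinity.
\item If $s=0$, the second term is at least $(1-q)p/q$, which tends to infinity.
\item If $0<s<\infty$, then $pX_q$ converges in distribution to an exponential variable of rate $s$, with bounded second moments. The fraction therefore tends to $R(s,\gamma)$, which is at least $\rho$ by \eqref{eq:convex}.
\end{itemize}
In every case, the ratio exceeds $\rho-\delta$ for suitable $p$ and $n$. \qed

\end{document}
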